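\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Tsallisian Universe beyond Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Newtonian theory of gravity that is based on a general horizon entropy and applies to sources of any shape. The usual entropy-corrected force laws admit no homogeneous cosmology, whereas homogeneity and the horizon first law fix the spherical law up to one constant. We extend this law to arbitrary sources by letting an obstacle problem select the holographic screens. The resulting theory conserves energy, momentum and angular momentum, is solvable for ellipsoids, and yields the thermodynamic Friedmann equation without truncation. With the exponential Tsallis entropy it also covers point masses, and for every $q\neq1$ the flat universe passes from deceleration to acceleration exactly once. Finally, no non-negative increasing entropy can give a radiation era more than $\frac14\ln2$ e-folds of inflation before standard gravity takes over, and this constant is sharp.
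\end{abstract}

\maketitle

\section{Introduction}

Horizons carry entropy \cite{bek,hawk}, and the Clausius relation applied to them returns the Einstein equations \cite{jac}. For a sphere of radius $R$, in units $c=\hbar=k_B=1$, this entropy is
\begin{equation}\label{s}
s=\frac{\pi R^2}{G}.
\end{equation}
The long range of gravity has prompted many proposals to replace $s$ by a non-extensive function $S(s)$ \cite{review}. Two of them bear the name of Tsallis. One is the power law $S\propto s^\beta$ \cite{tc}. The other comes from counting horizon states \cite{majhi,mej} and reads
\begin{equation}\label{Sq}
S_q=\frac{e^{(1-q)s}-1}{1-q}.
\end{equation}

In Verlinde's picture \cite{ver}, a particle near a holographic screen feels the force $T\Delta S/\Delta x$, and temperature is tied to acceleration by the Unruh formula $T=g/2\pi$ \cite{unruh}. If every sphere of radius $r$ around a mass $M$ is given the entropy $S$, equipartition leads to \cite{mod,shey10,sham}
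\begin{equation}\label{old}
g=\frac{GM}{r^2}\,S'\Big(\frac{\pi r^2}{G}\Big).
\end{equation}
Abbasi and Gharaati \cite{ag} applied this reasoning to Eq.~(\ref{Sq}). They reported $g=G_qMr^{-2}e^{l/r^2}$, with constants $G_q$ and $l\propto1-q$, together with a velocity profile and a Friedmann equation. Truncating the latter at order $H^4$, they found a maximum density and two de Sitter solutions. (Direct use of Eq.~(\ref{old}) puts $r^2$ in the exponent instead of $r^{-2}$. Our objection below applies to both forms.)

Much is now known in spherical symmetry. The Clausius relation on the apparent horizon gives a Friedmann equation for any $S$ \cite{ck,nop}, including $S_q$ \cite{cruz}. A Friedmann equation determines a spherical force if a Birkhoff law is assumed \cite{lss}. Quasi-topological theories, whose equations are of second order on spherical backgrounds \cite{bcr}, join these two facts and give black holes and cosmology a common entropy \cite{ufl}. Other actions have been matched to $S$ through the Wald formula \cite{anand} or through the cosmic background \cite{no}. The entropic force laws themselves, however, refer to a single centre. Ong \cite{ong} has recently stressed that a coupling which runs with radius is an ansatz still lacking a dynamical theory, and that it is ambiguous when there are several centres. MOND faced a similar difficulty \cite{felten} until it was given a field theory \cite{bm}.

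Our main result is such a field theory for a general entropy, Eq.~(\ref{field}) below. Its tool is partial balayage, which was developed in geophysics and potential theory \cite{zid,gs,lp,gr} and, to our knowledge, has not been used to modify gravity. The next section fixes the spherical law, extends it to arbitrary sources and gives the Tsallis velocity profile. The third section treats cosmology and proves a sharp bound on entropy-driven inflation. The last section collects the results and their limits.

\section{Tsallis Gravity and Dynamics for General Sources}

Throughout, $S$ is smooth with $S'>0$ for $s>0$. We write $\kappa=8\pi G/3$, and $\bar\rho=3M/4\pi r^3$ is the mean density inside a shell of radius $r$ that encloses the mass $M$.

A uniform dust ball stays uniform only if its shells move homologously, $r\propto a(t)$. Then $g/r=-\ddot a/a$ is the same on all shells. For this to be possible at every size and density, the inward acceleration must have the form
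\begin{equation}\label{hom}
g=r\,\gamma(\bar\rho).
\end{equation}
A law linear in $M$, such as Eq.~(\ref{old}) or that of Ref.~\cite{ag}, has this form only if it is an inverse-square law.

Modifying equipartition or inertia by a function of the acceleration does not help. Such changes give $F(g)=Mb(r)$, where $b>0$ and $F$ is an increasing bijection of $(0,\infty)$. With $B=4\pi r^3b/3$, Eq.~(\ref{hom}) requires $F(r\gamma(\bar\rho))=\bar\rho B(r)$. Setting $r=1$ shows that $\gamma$ takes every positive value and that $F(ry)=F(y)B(r)/B(1)$ for all $r,y>0$. Thus $F/F(1)$ is multiplicative and monotone, hence a power, and $g\propto r\bar\rho^{\,n}$. A pure power has no Newtonian regime unless it is Newton's law.

We therefore keep the entropy and the Unruh temperature, but impose them on the horizon alone. Our postulates are:

$i$) Each shell in or around a uniform ball moves in a smooth potential $\phi(M,r)<0$, so that $g=\partial_r\phi$.

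$ii$) A uniform ball whose shells all have zero energy, $\dot r^2/2+\phi=0$, expands homologously.

$iii$) Along the family of horizons, that is, of zero-energy shells with $\dot r=1$, we have $dM=TdS$ with $T=g/2\pi$, and $T$ does not vanish on an interval.

The temperature is signed, and is negative for horizons of cosmological type. By the first two postulates, $-2\phi/r^2$ depends on $\bar\rho$ only:
\begin{equation}\label{phi}
\phi=-\tfrac12r^2\psi(\bar\rho).
\end{equation}
The horizon of mean density $\rho$ has $R=\psi^{-1/2}$, $M=4\pi\rho R^3/3$ and $g=R(\frac32\rho\psi'-\psi)$. Hence
\begin{equation}
dM=-\frac{4\pi}{3}R^4g\,d\rho,\qquad TdS=-\frac{R^4g}{2G}S'\psi'd\rho .
\end{equation}
The third postulate now gives $S'\psi'=\kappa$, or
\begin{equation}\label{psi}
\kappa\rho=\int_{\psi_0}^{\psi(\rho)}S'\Big(\frac{\pi}{Gy}\Big)dy .
\end{equation}
The only freedom left is $\psi_0=\psi(0)\geq0$, which acts as a cosmological constant. The spherical law is
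\begin{equation}\label{law}
g=\frac{\kappa}{2}\,r\,\Gamma(\bar\rho),\qquad
\Gamma(\rho)=\frac{3\rho\psi'-2\psi}{\kappa}.
\end{equation}
For $S=s$ and $\psi_0=0$ one has $\Gamma=\rho$, which is Newton's law. The form (\ref{phi}) is that of Ref.~\cite{lss}, and Eq.~(\ref{psi}) is the relation between entropy and dynamics known from Refs.~\cite{ck,nop,ufl}. The argument above shows that the postulates allow no other choice.

We work at densities for which Eq.~(\ref{psi}) defines $\psi$, and assume that for such a density $\mu_1$
\begin{equation}\label{low}
\int_0^{\mu_1}\mu\,|\Gamma''(\mu)|\,d\mu<\infty .
\end{equation}
This holds for every entropy if $\psi_0>0$, since $\psi$ is then smooth up to $\rho=0$. For $\psi_0=0$ it holds for the power law with $0<\beta<2$, where $\Gamma\propto\rho^{1/(2-\beta)}$, and we verify it for $S_q$ below.

Integrating $\Gamma'(\rho)=\Gamma'(\mu_1)-\int_\rho^{\mu_1}\Gamma''d\mu$ gives, for $\rho\leq\mu_1$,
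\begin{equation}\label{cake}
\Gamma(\rho)=\Gamma(0)+\rho\Gamma'(\mu_1)-\int_0^{\mu_1}\!\min(\rho,\mu)\,\Gamma''(\mu)\,d\mu .
\end{equation}
In particular $\rho\psi'$ has a limit at $\rho=0$. The limit is zero because $\psi'$ is integrable there, so $\Gamma(0)=-2\psi_0/\kappa$.

Equation (\ref{cake}) writes the force as a superposition of Newtonian forces in which the density is capped at $\mu$. To leave spherical symmetry, we need a way of capping the density of an arbitrary body.

\subsection*{Screens of arbitrary shape}

By a source we mean a bounded density $\rho\geq0$ of compact support, with mass $M>0$, centre of mass $\mathbf X$ and Newtonian potential $\Phi$. For $\mu>0$, let $V_\mu$ be the smallest continuous function satisfying
\begin{equation}\label{obst}
V\geq\Phi,\qquad \nabla^2V\leq4\pi G\mu ,
\end{equation}
the latter in the sense of distributions. This is the obstacle problem of partial balayage. We use three standard facts about it \cite{gs,lp,gr,ks}.

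(a) $V_\mu$ exists. The difference $u_\mu=V_\mu-\Phi$ has compact support and lies in $W^{2,p}$ for every finite $p$, so it is $C^1$. The density $\rho_\mu=\nabla^2V_\mu/4\pi G$ equals $\mu$ in $D_\mu=\{u_\mu>0\}$, and equals $\rho$ almost everywhere outside $D_\mu$.

(b) $u_\mu$ is the only function $u\geq0$ of this class such that $\rho+\nabla^2u/4\pi G\leq\mu$, with equality where $u>0$.

(c) Among compactly supported $u\geq0$, it attains the maximum in
\begin{equation}\label{W}
W_\mu[\rho]=\max_{u}\int\Big[(\rho-\mu)u-\frac{|\nabla u|^2}{8\pi G}\Big]d^3x .
\end{equation}

Thus $V_\mu$ is the Newtonian potential of a density $0\leq\rho_\mu\leq\mu$ of mass $M$. The boundaries of the sets $D_\mu$ are our screens. The matter inside a screen has mean density $\mu$, and its Newtonian field outside is that of a uniform filling. No centre has to be chosen.

We define the gravitational acceleration of any source by
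\begin{eqnarray}\label{field}
\mathbf g(\mathbf x)&=&\psi_0(\mathbf x-\mathbf X)-\Gamma'(\mu_1)\nabla\Phi\nonumber\\
&&+\int_0^{\mu_1}\Gamma''(\mu)\,\nabla V_\mu\,d\mu ,
\end{eqnarray}
where $\mu_1\geq\sup\rho$. The choice of $\mu_1$ is immaterial, because $V_\mu=\Phi$ for $\mu\geq\sup\rho$. The definition is covariant under translations and rotations, and it gives $\mathbf g=-\nabla\Phi$ for $S=s$, $\psi_0=0$.

Since $\Gamma''$ may be singular at $\mu=0$, convergence needs a proof. Let the source lie in $|\mathbf x|\leq L$ and put $R_\mu=(3M/4\pi\mu)^{1/3}$. Among densities of mass $M$ bounded by $\mu$, the integral of a decreasing function of the distance from a point is largest for the uniform ball of radius $R_\mu$ centred at that point. Therefore, everywhere,
\begin{equation}\label{bath}
|\nabla V_\mu|\leq4\pi G\mu R_\mu,\qquad V_\mu\geq-\frac{3GM}{2R_\mu}.
\end{equation}

Suppose now that $R_\mu\geq6L$ and $R_\mu\geq4|\mathbf x|$. For $|\mathbf y|<R_\mu/2$ we have $\Phi(\mathbf y)\leq-GM/(|\mathbf y|+L)<-3GM/2R_\mu$, so $\mathbf y\in D_\mu$. For an outer bound, let $\chi_\epsilon$ be the uniform probability density on the ball of radius $\epsilon$. The convolution $\Phi*\chi_{R_\mu}$ satisfies Eq.~(\ref{obst}), because $\Phi$ is subharmonic and $\rho*\chi_{R_\mu}\leq\mu$. It equals $\Phi$ beyond the radius $R_\mu+L$, so by minimality $D_\mu$ lies within that radius.

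Hence $\rho_\mu$ is a uniform ball of density $\mu$ and radius $R_\mu+L$, less a non-negative deficit. The deficit has mass at most $4\pi\mu L(7R_\mu/6)^2$ and lies at a distance of at least $R_\mu/4$ from $\mathbf x$. Adding the two fields gives $|\nabla V_\mu(\mathbf x)|\leq4\pi G\mu(|\mathbf x|/3+22L)$. In the remaining cases $R_\mu\leq6(L+|\mathbf x|)$, and Eq.~(\ref{bath}) applies. For all $\mu$ and $\mathbf x$ we conclude that
\begin{equation}\label{bound}
|\nabla V_\mu(\mathbf x)|\leq4\pi G\mu\,\min\{R_\mu,\;22(L+|\mathbf x|)\}.
\end{equation}
By Eq.~(\ref{low}), the integral in Eq.~(\ref{field}) converges absolutely and locally uniformly. \emph{Every source therefore has a well-defined, continuous, curl-free field.}

We also need the dependence of $V_\mu$ on the source. Adding a constant to a competitor in Eq.~(\ref{obst}) shows that, in the supremum norm,
\begin{equation}\label{contr}
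\|V_\mu[\rho]-V_\mu[\tilde\rho]\|\leq\|\Phi[\rho]-\Phi[\tilde\rho]\| .
\end{equation}
Furthermore,
\begin{eqnarray}\label{moll}
V_\mu[\rho]&\leq&V_\mu[\rho*\chi_\epsilon]\leq V_\mu[\rho]*\chi_\epsilon\nonumber\\
&\leq&V_\mu[\rho]+\tfrac{2\pi}{5}G\mu\epsilon^2 .
\end{eqnarray}
The first inequality holds because smoothing raises $\Phi$. The second holds because $V_\mu[\rho]*\chi_\epsilon$ is a competitor for the smoothed source. The third is the mean value inequality for the superharmonic function $V_\mu-2\pi G\mu|\mathbf x|^2/3$.

Let sources $\rho_j$, contained in one ball, converge weakly as measures. For fixed $\epsilon$ the potentials $\Phi[\rho_j*\chi_\epsilon]$ converge uniformly, since they are convolutions of $\rho_j$ with a fixed Lipschitz kernel that vanishes at infinity. By Eqs.~(\ref{contr}) and (\ref{moll}), $V_\mu[\rho_j]$ is uniformly Cauchy. Differences of these functions have Laplacians bounded by $4\pi G\mu$, so the standard estimate
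\begin{equation}\label{interp}
\|\nabla f\|^2\leq C\|f\|\,\|\nabla^2f\|
\end{equation}
shows that $\nabla V_\mu[\rho_j]$ converges uniformly too. Interlacing two sequences shows that the limits depend only on the limiting measure. We refer to this property as weak continuity.

\subsection*{Conservation laws}

Let $\boldsymbol\xi$ generate a translation or a rotation. Neither $\nabla\Phi$ nor $\mathbf x-\mathbf X$ exerts a net force or torque on the source. Since $\nabla u_\mu=0$ outside $D_\mu$, fact (a) gives
\begin{equation}
\int\rho\,\boldsymbol\xi\cdot\nabla u_\mu=\int\Big(\mu-\frac{\nabla^2u_\mu}{4\pi G}\Big)\boldsymbol\xi\cdot\nabla u_\mu=0 .
\end{equation}
Both terms vanish on integration by parts, because $\partial_i\xi_j$ is antisymmetric. Thus $\int\rho\,\boldsymbol\xi\cdot\mathbf g=0$, and \emph{momentum and angular momentum are conserved}.

Since $W_\mu$ is a maximum of affine functionals,
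\begin{eqnarray}\label{sand}
\int(\tilde\rho-\rho)\,u_\mu[\rho]&\leq&W_\mu[\tilde\rho]-W_\mu[\rho]\nonumber\\
&\leq&\int(\tilde\rho-\rho)\,u_\mu[\tilde\rho].
\end{eqnarray}
Put $U_\mu=\frac12\int\rho\Phi+W_\mu$, and let $\rho$ be transported by a smooth velocity field $\mathbf v$. By weak continuity, $\nabla u_\mu=\nabla V_\mu-\nabla V_{\mu_1}$ is continuous in time. Equation (\ref{sand}) and the continuity equation then give $\dot U_\mu=\int\rho\,\mathbf v\cdot\nabla V_\mu$.

Fix a reference source $\rho_*$ of the same mass, and take $\mu_1\geq\sup\rho_*$ as well. Along the segment from $\rho_*$ to $\rho$, Eq.~(\ref{sand}) shows that the derivative of $U_\mu$ is $\int(\rho-\rho_*)V_\mu$. This is $O(\mu)$ by Eq.~(\ref{bound}), since $\rho-\rho_*$ has zero mass. Hence $\hat U_\mu=U_\mu[\rho]-U_\mu[\rho_*]=O(\mu)$, and
\begin{eqnarray}
U&=&-\frac{\psi_0}{2}\int\rho\,|\mathbf x-\mathbf X|^2+\Gamma'(\mu_1)\hat U_{\mu_1}\nonumber\\
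&&-\int_0^{\mu_1}\Gamma''(\mu)\,\hat U_\mu\,d\mu
\end{eqnarray}
is finite. Equation (\ref{bound}) also permits differentiation under the integral, which gives $\dot U=-\int\rho\,\mathbf v\cdot\mathbf g$. So $U$ is the potential energy, and \emph{the total energy is conserved}.

\subsection*{Spheres, ellipsoids and perturbations}

Take a spherical source whose mean density $\bar\rho(r)$ does not increase outwards, so that $\rho\leq\bar\rho$. The function
\begin{equation}\label{usph}
u_\mu=\frac\kappa2\int_r^\infty y\,\big(\bar\rho(y)-\mu\big)_+\,dy
\end{equation}
gives $\rho_\mu=\mu$ where $\bar\rho>\mu$, and $\rho_\mu=\rho\leq\mu$ elsewhere. By (b) it is the solution, so $\nabla V_\mu=\frac\kappa2\min(\bar\rho,\mu)\,\mathbf x$. In view of Eq.~(\ref{cake}), \emph{the field (\ref{field}) reduces exactly to the law (\ref{law})}.

Next take a uniform ellipsoid with semi-axes $b_i$. The confocal ellipsoid with squared semi-axes $b_i^2+\tau$ and the same mass has the density $m(\tau)=(3M/4\pi)\prod_i(b_i^2+\tau)^{-1/2}$. The classical potential is \cite{chandra}
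\begin{equation}
\Phi=-\pi G\int_0^\infty m(\tau)\Big(1-\sum_i\frac{x_i^2}{b_i^2+\tau}\Big)_{\!+}d\tau .
\end{equation}
Restricting the integral to $m(\tau)<\mu$ gives the potential of the confocal ellipsoid of density $\mu<m(0)$. It exceeds $\Phi$ inside that ellipsoid and equals $\Phi$ outside, so by (b) it is $V_\mu$. Inserting it in Eq.~(\ref{field}) with $\mu_1=m(0)$ and exchanging the integrals, we find
\begin{equation}\label{ell}
g_i=\psi_0x_i-2\pi Gx_i\int_{\tau(\mathbf x)}^\infty\frac{m\,\Gamma'(m)}{b_i^2+\tau}\,d\tau .
\end{equation}
Here $\tau(\mathbf x)$ is zero inside the body, and outside it labels the confocal surface through $\mathbf x$. The interior force is linear in $\mathbf x$, so homogeneity is preserved by anisotropic expansion and collapse as well.

Finally, perturb a ball of density $\rho_0$ and radius $L$ by $\delta\rho=\nabla^2\varphi/4\pi G$. Here $\varphi$ is any smooth function of compact support in the ball, and $|\delta\rho|\leq\epsilon\ll\rho_0$. The centre of mass does not move. The maximum principle gives $|\varphi|\leq\kappa\epsilon(L^2-r^2)/4$, which does not exceed the unperturbed $u_\mu$ of Eq.~(\ref{usph}) when $\mu\leq\rho_0-\epsilon$. For these $\mu$ the function $u_\mu-\varphi$ satisfies (b), so $V_\mu$ is unchanged. For $|\mu-\rho_0|\leq\epsilon$, Eqs.~(\ref{contr}) and (\ref{interp}) show that $\nabla V_\mu$ changes by $O(\epsilon^{1/2})$. Taking $\mu_1=\rho_0+\epsilon$, we obtain
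\begin{equation}\label{lin}
\delta\mathbf g=-\Gamma'(\rho_0)\nabla\varphi+O(\epsilon^{3/2}).
\end{equation}
Such perturbations feel the coupling $G\,\Gamma'(\rho_0)$ whatever their shape and position. The centre of the ball plays no role.

\subsection*{Discrete matter}

The law (\ref{law}) is nonlinear in the density, so one must check that a swarm of dense stars gravitates like the smooth fluid it approximates. Suppose that $S$ is smooth at $s=0$ with $S'(0)=1$, as is true of $S_q$ and of the R\'enyi and Kaniadakis entropies. At high density, $\psi'=\kappa/S'(\pi/G\psi)$ gives $\psi\sim\kappa\rho$, $\psi''=O(\rho^{-2})$ and $\psi'''=O(\rho^{-3})$. Hence $\Gamma'\to1$ and $\Gamma''=O(\rho^{-2})$. Letting $\mu_1\to\infty$, the non-Newtonian part of the field becomes
\begin{equation}\label{anom}
\mathbf g+\nabla\Phi=\psi_0(\mathbf x-\mathbf X)+\int_0^\infty\Gamma''\,\nabla V_\mu\,d\mu .
\end{equation}

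The bound (\ref{bound}) grows only as $\mu^{2/3}$ and does not involve $\sup\rho$. By weak continuity and dominated convergence, \emph{the field (\ref{anom}) converges locally uniformly whenever sources in a fixed ball converge weakly to a non-zero measure}, and its limit depends on that measure alone.

This has three consequences. The field (\ref{anom}) of finely divided matter tends to that of the fluid, however dense the grains are. The forces among any finite number of distinct point masses are defined without ambiguity. Lastly, a body whose mass and size tend to zero falls with the field $\mathbf g$ of the other masses regardless of its structure, since its Newtonian self-force cancels.

Let us compare with earlier constructions. Sourcing a potential by an auxiliary density is familiar from quasi-linear MOND \cite{qumond}, but there the modification is governed by the acceleration and violates Eq.~(\ref{hom}). A galileon \cite{gal} respects Eq.~(\ref{hom}), but its force solves an algebraic equation of degree at most three. Equation (\ref{field}) accommodates a free function.

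\subsection*{Velocity profile}

For the entropy (\ref{Sq}), put $\lambda=\pi(q-1)/G$ and $\zeta=\lambda/\psi$. Equation (\ref{psi}) becomes
\begin{equation}\label{psiq}
\kappa\rho=\int_{\psi_0}^{\psi}e^{-\lambda/y}\,dy .
\end{equation}
For $q<1$ the integrand is not integrable at $y=0$, which forces $\psi_0>0$. For $q>1$ we may set $\psi_0=0$, and we do so in this subsection. Then
\begin{equation}\label{E2}
\kappa\rho=\psi E_2(\zeta),\qquad E_2(\zeta)=\int_1^\infty\frac{e^{-\zeta y}}{y^2}\,dy .
\end{equation}
The logarithmic slope
\begin{equation}
\theta\equiv\frac{\rho\psi'}{\psi}=e^\zeta E_2(\zeta)=\int_0^\infty\frac{e^{-\zeta y}\,dy}{(1+y)^2}
\end{equation}
decreases strictly from $1$ to $0$ as $\zeta$ grows, and $\theta\leq\min(1,1/\zeta)$. Differentiating Eq.~(\ref{law}) gives
\begin{equation}\label{Gp}
\Gamma'=e^\zeta(1-3\zeta\theta),\qquad
\frac{d\Gamma'}{d\zeta}=e^\zeta[4-6(1+\zeta)\theta].
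\end{equation}
The bracket is at most $8$ in modulus, and $\kappa\rho e^\zeta=\lambda\theta/\zeta$. The integral (\ref{low}) is therefore at most $(8\lambda/\kappa)\int_{\zeta(\mu_1)}^\infty d\zeta/\zeta^2$, which is finite. All the preceding results thus hold for every $q$ and every allowed $\psi_0$.

A circular orbit around a point mass has $v^2=rg$. In parametric form, the exact profile is
\begin{equation}\label{vel}
r^3=\frac{2GM\zeta}{\lambda E_2(\zeta)},\qquad
v^2=\frac{GM}{r}\Big[3e^\zeta-\frac{2}{E_2(\zeta)}\Big].
\end{equation}
For small $\zeta$ we use $E_2=1+\zeta(\ln\zeta+\gamma_E-1)+O(\zeta^2)$, where $\gamma_E$ is Euler's constant, and get
\begin{equation}
v^2\simeq\frac{GM}{r}-\lambda r^2\Big[\ln\frac{2GM}{\lambda r^3}-\gamma_E-\frac12\Big].
\end{equation}
Kepler's law is recovered as $q\to1$. The force changes sign exactly once, where $\theta=2/3$. Tabulated values \cite{as} place this at $\zeta_*\simeq0.247$, or $r_*\simeq0.98\,(GM/\lambda)^{1/3}$. Beyond $r_*$ gravity repels, which Eq.~(\ref{old}) never does for an increasing entropy.

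\section{The Tsallis cosmology}

By Eq.~(\ref{law}), a uniform dust ball of any size obeys $\ddot a/a=\psi-\frac32\rho\psi'$ with $\rho\propto a^{-3}$. It follows that $\dot a^2-a^2\psi$ is a constant $-k$. With $H=\dot a/a$, Eq.~(\ref{psi}) becomes
\begin{equation}\label{fried}
\frac{8\pi G}{3}\rho=\int_{\psi_0}^{H^2+k/a^2}S'\Big(\frac{\pi}{Gy}\Big)dy .
\end{equation}
This is the Friedmann equation of apparent-horizon thermodynamics \cite{ck,nop}, now obtained from an exact solution of the field theory (\ref{field}). Combining Eq.~(\ref{lin}) with the linearized continuity and Euler equations gives, for the density contrast $\delta$,
\begin{equation}
\ddot\delta+2H\dot\delta=4\pi G\,\Gamma'(\rho)\,\rho\,\delta .
\end{equation}
Reference~\cite{lss} inferred this equation from spherical top hats. Here it follows without any symmetry of the perturbation.

From now on we take $k=0$ and $H>0$. For a fluid with pressure we adopt Eq.~(\ref{fried}) together with $\dot\rho=-3H(\rho+p)$, as in Refs.~\cite{ck,nop}.

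\subsection*{Accelerated universe}

Take the entropy (\ref{Sq}) with $q\neq1$, and let $p=w\rho$ with a constant $w>-1/3$. Put $n=3(1+w)/2>1$. As the universe expands, $\psi=H^2$ decreases from infinity to $\psi_0$. The acceleration $\ddot a/a=\psi-n\rho\psi'$ has the sign of $K=\psi e^{-\lambda/\psi}-n\kappa\rho$, and Eq.~(\ref{psiq}) gives
\begin{equation}
\frac{dK}{d\psi}=e^{-\lambda/\psi}\Big(1-n+\frac\lambda\psi\Big).
\end{equation}
Just above $\psi_0$ we have $K>0$. This is clear if $\psi_0>0$. If $\psi_0=0$, then $\lambda>0$ and $K$ increases from zero. The derivative changes sign at most once, from positive to negative, and tends to $1-n<0$. So $K$ has exactly one zero above $\psi_0$: \emph{for every $q\neq1$ the universe passes from deceleration to acceleration exactly once}.

For $q<1$ the final state is necessarily de Sitter space, with $H^2=\psi_0$. For $q>1$ and $\psi_0=0$ there is no cosmological constant. In that case Eq.~(\ref{E2}) gives $\kappa\rho\sim\lambda e^{-\zeta}/\zeta^2$ at late times, so $H^2\sim\lambda/(2n\ln a)$ and
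\begin{equation}
\ln a\sim\Big[\frac{3\lambda t^2}{4(1+w)}\Big]^{1/3}.
\end{equation}
This is expansion of the intermediate type \cite{barrow}. The power-law entropy can also accelerate a dust universe \cite{shey18}, but without a cosmological constant it gives a constant deceleration parameter for each $w$, and so no transition within the matter era.

As an illustration, take dust with $q>1$, $\psi_0=0$ and a present density parameter $E_2(\zeta_0)=0.3$. Then $\zeta_0\simeq0.55$, and $q-1=\zeta_0GH_0^2/\pi$ is of order $10^{-123}$. Acceleration starts at $\zeta_*$, which corresponds to the redshift $0.57$. Equation (\ref{Gp}) gives $\Gamma'\simeq0.25$ today. This strong weakening of clustering is a test that the one-parameter model may well fail.

We turn to early inflation. The Friedmann equation of Ref.~\cite{ag} is a series, which sums to
\begin{equation}
H^2=\frac{8\pi G_q}{3}\,\rho\int_0^1e^{lH^2y^2}dy .
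\end{equation}
The integral is finite for finite $H$, so $\rho=0$ implies $H=0$. The vacuum de Sitter solution found there is thus produced by the truncation. At the maximum density $d\rho/dH=0$, while $\dot\rho\neq0$ for ordinary matter. Hence $\dot H$ diverges there, and this point is not a de Sitter phase either.

One may still ask whether some other entropy in Eq.~(\ref{fried}) can inflate a radiation era. Let $p\geq\rho/3$, and compare a time $t$ with a later time $t_1$. Write $s=\pi/GH^2$, $S_1=S(s_1)$ and $\Omega_1=\kappa\rho_1/H_1^2$. The density decreases, so $s<s_1$, and Eq.~(\ref{fried}) gives
\begin{equation}\label{drho}
\kappa(\rho-\rho_1)=\frac\pi G\int_s^{s_1}\frac{S'(y)}{y^2}\,dy\leq\frac{\pi}{G}\,\frac{S_1-S(s)}{s^2}.
\end{equation}
The inflation relevant to the horizon problem is measured by $\mathcal N=\ln(a_1H_1/aH)$. Since $\rho a^4$ does not increase, $e^{4\mathcal N}\leq(\rho/\rho_1)(s/s_1)^2$. Using $\kappa\rho_1=\pi\Omega_1/Gs_1$ in Eq.~(\ref{drho}), we arrive at
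\begin{equation}\label{cost}
e^{4\mathcal N}\leq\frac{s^2}{s_1^2}+\frac{S_1-S(s)}{\Omega_1s_1}.
\end{equation}
Suppose that standard gravity holds at $t_1$, in the sense that $S_1=s_1$ and $\Omega_1=1$. Then \emph{every non-negative increasing entropy obeys}
\begin{equation}\label{sharp}
\mathcal N<\tfrac14\ln2\simeq0.17 .
\end{equation}

The constant cannot be lowered. Take radiation, $\psi_0=0$, and an entropy that equals $s$ above $s_1$ and equals $\eta s_1$ at $s=(1-\eta)s_1$. The equality in Eq.~(\ref{drho}) gives $\rho/\rho_1\geq2-\eta$ at that point. Hence $e^{4\mathcal N}\geq(2-\eta)(1-\eta)^2$, which tends to $2$ as $\eta\to0$.

By Eq.~(\ref{cost}), sixty e-folds would require an initial entropy below about $-e^{240}s_1$. This applies in particular to radiation-driven geometric inflation \cite{geom}, when its Friedmann equation is read in the form (\ref{fried}). The bound of Ref.~\cite{ah}, which concerns an inflaton in Einstein gravity, is linear in the entropy gained. Here $\mathcal N$ grows only with its logarithm.

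\section{Summary}

Entropy corrections applied on every sphere are incompatible with a homogeneous universe. Imposing the first law on the horizon alone, together with homogeneity, fixes the spherical force up to one constant. We extended that force to sources of any shape through Eq.~(\ref{field}), under the single condition (\ref{low}). The theory has the usual conservation laws, is solved in closed form for ellipsoids, and contains both the thermodynamic Friedmann equation and its linear perturbations. For entropies with a smooth area-law limit at $s=0$, it is insensitive to the graininess of matter and defines the forces among point masses.

For the exponential Tsallis entropy we obtained the exact velocity profile and a single transition to acceleration for every $q\neq1$. No cosmological constant is needed when $q>1$. By contrast, Eq.~(\ref{sharp}) excludes useful radiation-driven inflation for all non-negative increasing entropies.

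The three postulates are assumptions. The spherical law is unique given them, but we have not shown that its extension is unique, and we recover the shell law only when the mean density does not increase outwards. The field theory is non-relativistic and does not predict lensing. We have not studied the long-time existence of its solutions, fitted it to data, or explained the smallness of $q-1$.

\begin{thebibliography}{99}
\bibitem{bek} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973).
\bibitem{hawk} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{jac} T. Jacobson, Phys. Rev. Lett. {\bf 75}, 1260 (1995).
\bibitem{review} E. N. Saridakis, G. G. Luciano, A. Lymperis and E. C. Telali, arXiv:2609.28331.
\bibitem{tc} C. Tsallis and L. J. L. Cirto, Eur. Phys. J. C {\bf 73}, 2487 (2013).
\bibitem{majhi} A. Majhi, Phys. Lett. B {\bf 775}, 32 (2017).
\bibitem{mej} K. Mejrhit and S.-E. Ennadifi, Phys. Lett. B {\bf 794}, 45 (2019).
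\bibitem{ver} E. Verlinde, JHEP {\bf 04}, 029 (2011).
\bibitem{unruh} W. G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976).
\bibitem{mod} L. Modesto and A. Randono, arXiv:1003.1998.
\bibitem{shey10} A. Sheykhi, arXiv:1004.0627.
\bibitem{sham} S. Shamari and A. Sheykhi, arXiv:2607.19435.
\bibitem{ag} K. Abbasi and S. Gharaati, \emph{A Tsallisian Universe}, arXiv preprint (June 2020).
\bibitem{ck} R.-G. Cai and S. P. Kim, JHEP {\bf 02}, 050 (2005).
\bibitem{nop} S. Nojiri, S. D. Odintsov and T. Paul, arXiv:2211.02822.
\bibitem{cruz} M. Cruz, J. Saavedra and J. Rodriguez, arXiv:2608.27721.
\bibitem{lss} A. Lue, R. Scoccimarro and G. D. Starkman, Phys. Rev. D {\bf 69}, 044005 (2004).
\bibitem{bcr} J. Borissova and R. Carballo-Rubio, arXiv:2602.16773.
\bibitem{ufl} \emph{Unified first law and thermodynamics of apparent horizons in quasi-topological gravity}, arXiv:2612.21160.
\bibitem{anand} A. Anand, S. Devdutt, K. Jusufi, A. Chatterjee and E. N. Saridakis, arXiv:2608.25722.
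\bibitem{no} S. Nojiri and S. D. Odintsov, arXiv:2607.06582.
\bibitem{ong} Y. C. Ong, arXiv:2609.01720.
\bibitem{felten} J. E. Felten, Astrophys. J. {\bf 286}, 3 (1984).
\bibitem{bm} J. Bekenstein and M. Milgrom, Astrophys. J. {\bf 286}, 7 (1984).
\bibitem{zid} D. Zidarov, \emph{Inverse Gravimetric Problem in Geoprospecting and Geodesy} (Elsevier, 1990).
\bibitem{gs} B. Gustafsson and M. Sakai, Nonlinear Anal. {\bf 22}, 1221 (1994).
\bibitem{lp} L. Levine and Y. Peres, J. Anal. Math. {\bf 111}, 151 (2010).
\bibitem{gr} B. Gustafsson and J. Roos, arXiv:1605.03102.
\bibitem{ks} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications} (Academic Press, 1980).
\bibitem{chandra} S. Chandrasekhar, \emph{Ellipsoidal Figures of Equilibrium} (Yale University Press, 1969).
\bibitem{qumond} M. Milgrom, Mon. Not. R. Astron. Soc. {\bf 403}, 886 (2010).
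\bibitem{gal} A. Nicolis, R. Rattazzi and E. Trincherini, Phys. Rev. D {\bf 79}, 064036 (2009).
\bibitem{as} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (Dover, 1965), Chap.~5.
\bibitem{barrow} J. D. Barrow, Phys. Lett. B {\bf 235}, 40 (1990).
\bibitem{shey18} A. Sheykhi, arXiv:1806.03996.
\bibitem{geom} G. Arciniega, P. Bueno, P. A. Cano, J. D. Edelstein, R. A. Hennigar and L. G. Jaime, Phys. Lett. B {\bf 802}, 135242 (2020).
\bibitem{ah} N. Arkani-Hamed, S. Dubovsky, A. Nicolis, E. Trincherini and G. Villadoro, arXiv:0704.1814.
\end{thebibliography}

\end{document}
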